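\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Three-form lifting of the dilaton with gravity:\\
flat vacua from scale-invariant membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-form can give the dilaton a mass in an exactly scale-invariant theory,
but with gravity a flat vacuum still requires a tuned quartic coupling. We show
that one three-form cannot avoid this tuning, while two avoid it for an open
set of couplings and give the same inflationary plateau. Membranes preserve
scale symmetry provided that they multiply the fluxes by matrices. Because
these need not commute, a prescribed vacuum energy can be reached to accuracy
$\eps$ with $\mathcal O(\log 1/\eps)$ nucleations. This is optimal, and any
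fixed number of ordinary membrane species needs a power of $1/\eps$. In an
explicit model, 521 nucleations fix the vacuum energy to within
$10^{-124}\Mp^4$, and the last of them is followed by slow-roll inflation.
\end{abstract}

\section{Introduction}

A scale-invariant theory of a single scalar has a symmetry-breaking flat vacuum
only if its quartic coupling $\beta$ vanishes. Karananas recently showed that a
three-form removes this requirement in flat spacetime~\cite{Karananas}. Its flux
supplies a scale, the dilaton becomes massive, and with gravity the potential
turns into an inflationary plateau. Gravity, however, also brings the
requirement back. The cosmological constant of that model is proportional to
$\beta$ for every nonzero flux, and its smallness is left unexplained. Our aim
is to remove this tuning from the action, and to provide transitions that lead
to the nearly flat vacuum, without giving up exact scale invariance.

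The closest earlier constructions use metric-independent volume forms.
Guendelman obtained a scale-invariant plateau from one such
form~\cite{Guendelman}. Benisty, Guendelman, Nissimov and Pacheva used three
three-forms to get a plateau whose minimum depends on a ratio of integration
constants~\cite{BGNP}. Our two-flux potential has the same shape as theirs, so
the idea that a ratio of fluxes sets the vacuum energy is not new. In their
model, though, the ratio is chosen by hand and cannot change.

Fluxes do change when membranes nucleate. In the mechanism of Brown and
Teitelboim~\cite{BT} and its descendants, each membrane adds a fixed charge to
the flux. A fine spectrum of vacuum energies then calls for a tiny charge, for
many fluxes~\cite{BP,HKL}, or for incommensurate charges and a very long
sequence of transitions~\cite{Kaloper}. A fixed charge is also a mass scale, so
none of these membranes is allowed here.

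We find that scale symmetry admits a different kind of membrane, which acts on
the fluxes linearly. Walls of this type are known from monodromies in flux
compactifications~\cite{DJL}, but to our knowledge they have not been used for
the present purpose. The order in which they nucleate matters, so the number of
accessible vacua grows exponentially with the number of nucleations. Two fluxes
and three species of membranes, with parameters of order one, then reach the
observed vacuum energy in a few hundred steps. Every intermediate state
inflates, and the final one is not empty.

Section~\ref{sec:flat} introduces the three-forms and constructs the membranes.
In Sec.~\ref{sec:gravity} we turn on gravity, prove that a second three-form is
necessary and sufficient, and derive the logarithmic law and its optimality. We
also treat nucleation, stability, additional scalars and the relation to
unimodular gravity. Section~\ref{sec:conclusions} summarizes what has and has
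not been achieved.

Throughout, the signature is $(-,+,+,+)$, the dilaton $\chi$ is positive, and
$\Mp$ is the reduced Planck mass.

\section{Flat spacetime}
\label{sec:flat}

\subsection{Several three-forms}

Take $K$ three-forms $C^a$. We use the first-order
formulation~\cite{KS,Karananas}, in which the scalars $F^a$ dual to the field
strengths are independent variables and $q_a$ are Lagrange multipliers:
\begin{equation}
S=\int\dd^4x\left[-\frac12(\partial\chi)^2-\frac\beta4\chi^4
+\frac12|F|^2+(c\chi^2-q)\cdot F\right]+\int\dd q_a\wedge C^a\ .
\label{eq:flat}
\end{equation}
A rotation of the three-forms brings the dimensionless couplings to
$c=(\sqrt{\lambda/2},0,\dots,0)$. Eliminating $F=q-c\chi^2$ leaves the potential
\begin{equation}
V=\frac\beta4\chi^4+\frac12\left|q-c\chi^2\right|^2\ ,
\label{eq:V}
\end{equation}
and the equation of $C^a$ makes $q$ constant. We call each value of $q$ a
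\emph{branch}. For $K=1$ this is the model of~\cite{Karananas}, and as there we
assume $\lambda>0$ and $\lambda+\beta>0$. The second inequality says that the
total quartic coupling on a branch is positive, so $\beta<0$ causes no
instability.

It is convenient to write dilatations at fixed coordinates,
\begin{equation}
g_{\mu\nu}\to e^{-2\sigma}g_{\mu\nu}\ ,\quad \chi\to e^{\sigma}\chi\ ,\quad
(q,F)\to e^{2\sigma}(q,F)\ ,\quad C\to e^{-2\sigma}C\ .
\label{eq:dil}
\end{equation}
In flat spacetime a rescaling of the coordinates then restores the metric. The
transformation maps solutions on the branch $q$ to solutions on the branch
$e^{2\sigma}q$. Dimensionless properties of a branch therefore depend only on
the \emph{ray} through $q$, which is a point of $S^{K-1}$. We take the gauge
group of the three-forms to be noncompact, since a flux quantum would be a scale.

\subsection{Scale-invariant membranes}
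\label{sec:membranes}

Let a membrane with worldvolume $W$ separate two regions with fluxes $q_-$ and
$q_+=\Phi(q_-)$. The map $\Phi$ cannot involve $\chi$ or the curvature, because
these vary along $W$ and the fluxes do not. Invariance under~\eqref{eq:dil}
requires
\begin{equation}
\Phi(e^{2\sigma}q)=e^{2\sigma}\Phi(q)\ ,
\end{equation}
which rules out the usual shift $q\to q+e$. If $\Phi$ is differentiable at
$q=0$, dividing by $e^{2\sigma}$ and sending $\sigma\to-\infty$ gives
\begin{equation}
q_+=A\,q_-\ ,
\label{eq:jump}
\end{equation}
with $A$ a constant dimensionless matrix. We take $A$ invertible, so that the
oppositely oriented membrane acts by $A^{-1}$.

There is a local action with this jump. Orient the two regions so that
$\partial\mathcal M_\mp=\pm W$, let $q$ and $C$ be independent on the two sides,
and introduce three-forms $B^a$ on $W$. The last term of~\eqref{eq:flat} is
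replaced by
\begin{equation}
\sum_\pm\int_{\mathcal M_\pm}\dd q_a\wedge C^a+\int_W(q_+-Aq_-)\cdot B
-\gamma\int_W\dd^3y\,\sqrt{-h}\,\chi^3\ ,
\label{eq:wall}
\end{equation}
where $h$ is the determinant of the induced metric and $\gamma>0$ is
dimensionless. Varying $B$ gives~\eqref{eq:jump}. Varying $q_\pm$ produces the
surface terms
\begin{equation}
\int_W\left[\delta q_+\cdot(B-C_+)+\delta q_-\cdot(C_--A^TB)\right]\ .
\end{equation}
These fix $B=C_+$ and glue the pulled-back potentials by $C_-=A^TC_+$. They put
no further condition on $\chi$ or on the fluxes.

The action~\eqref{eq:wall} is gauge invariant. Take
$\delta C_\pm=\dd\Omega_\pm$ and $\delta B=\dd\Omega_+$, with
$\Omega_-=A^T\Omega_+$ on $W$. By Stokes' theorem the variation is
\begin{equation}
\int_W\left[q_-\cdot A^T\dd\Omega_+-q_+\cdot\dd\Omega_+
+(q_+-Aq_-)\cdot\dd\Omega_+\right]=0\ .
\end{equation}
Each term of~\eqref{eq:wall} is also invariant under~\eqref{eq:dil}, with
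$B\to e^{-2\sigma}B$. The first two terms contain neither the metric nor the
dilaton. The wall therefore moves, and gravitates, like an ordinary thin wall
between the potentials $V(\chi,q_\pm)$.

Inside $k$ nested bubbles the flux is $A_k\cdots A_1q$, and this product depends
on the order of the factors.\footnote{We only need disjoint worldvolumes.
Collisions between walls of different species require information that is not
contained in~\eqref{eq:wall}.} In flat spacetime the fluxes $q_2,\dots,q_K$
merely add a constant to $V$. They become important once that constant
gravitates.

\section{Gravity}
\label{sec:gravity}

\subsection{One three-form is not enough}
\label{sec:nogo}

One might hope to cure the tuning in~\cite{Karananas} with higher-dimensional
operators, more scalars, or another scaling weight for the three-form. None of
these helps: \emph{with one three-form, a Minkowski vacuum with constant scalars
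and no flat direction exists at most for a set of $\beta$ of measure zero.} The
argument is a variant of Weinberg's~\cite{Weinberg}.

Consider $S=\int\dd^4x\sqrt{-g}\,\mathcal L+\int\dd q\wedge C$, with
$\mathcal L$ any smooth, local, covariant and scale-invariant Lagrangian built
from the metric, $\chi$, $q$ and finitely many other scalars. Let $q$ have
scaling weight $w$. We divide the other scalars by powers of $\chi$ to obtain
dimensionless fields $\phi$. The auxiliary field $F$ is one of them, so
arbitrary functions of the field strength are included.

For a flat metric and constant scalars, only the potential
\begin{equation}
V=\chi^4\left[\frac\beta4+v(\phi,z)\right]\ ,\qquad z=\frac{q}{\chi^w}\ ,
\end{equation}
enters the field equations. The equation of $q$ just determines $\dd C$. The
remaining ones are $V=\partial_\chi V=\partial_\phi V=0$, that is,
\begin{equation}
v=-\frac\beta4\ ,\qquad \partial_\phi v=0\ ,\qquad w\,z\,\partial_zv=0\ .
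\end{equation}
If $w\neq0$, then $-\beta/4$ must be a critical value of $v(\phi,z)$ or of
$v(\phi,0)$. By Sard's theorem these values have measure zero. If $w=0$, the
flux can be adjusted to solve the equations, but then $V$ vanishes for all
$\chi$ and the flat direction is back.\footnote{The minimum found
in~\cite{Guendelman} has zero energy because the action is restricted to be
linear in the two volume forms. Scale symmetry by itself allows a constant to be
added to the Einstein-frame potential, and this constant is the analogue of
$\beta$.}

Membranes cannot change this conclusion, because for $w\neq0$ all nonzero fluxes
of a given sign are related by dilatations.

\subsection{Induced gravity with two three-forms}
\label{sec:two}

Now set $K=2$, covariantize~\eqref{eq:flat}, and add $\frac12\xi\chi^2R$ with
$\xi>0$. In terms of the Einstein metric $(\xi\chi^2/\Mp^2)g_{\mu\nu}$, the
canonical field is $\tau=f\log\chi+{\rm const}$, with $f=\Mp\sqrt{6+1/\xi}$, and
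the potential is $U=\Mp^4V/(\xi\chi^2)^2$. Define
\begin{equation}
q=Q(\cos\theta,\sin\theta)\ ,\qquad
x=\sqrt{\frac2\lambda}\,\frac{Q}{\chi^2}\ ,\qquad U_0=\frac{\Mp^4}{4\xi^2}\ .
\end{equation}
Then~\eqref{eq:V} becomes
\begin{equation}
U=U_0\left[\beta+\lambda\sin^2\theta+\lambda(x-\cos\theta)^2\right]\ ,
\qquad x\propto e^{-2\tau/f}\ .
\label{eq:U}
\end{equation}
All branches approach the same plateau as $x\to0$,
\begin{equation}
U_\infty=(\lambda+\beta)U_0>0\ .
\end{equation}

For $q_1<0$ the potential decreases monotonically towards $U_\infty$ as the
dilaton grows. We call these \emph{runaway branches}. For $q_1>0$ there is a
unique minimum at $x=\cos\theta$, and with a suitable origin for $\tau$,
\begin{equation}
U=\rho+(U_\infty-\rho)\left(1-e^{-2\tau/f}\right)^2\ ,\qquad
\rho=U_0\left(\beta+\lambda\sin^2\theta\right)\ .
\label{eq:plateau}
\end{equation}
The dilaton mass is $m^2=8(U_\infty-\rho)/f^2$. At the minimum $q\cdot F=0$, so
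the dilaton screens one field strength, as an axion would~\cite{KS,Dvali}. The
other one is free to contribute to the vacuum energy $\rho$.

It follows that \emph{for all couplings in the open region}
\begin{equation}
-\lambda<\beta<0\ ,
\label{eq:window}
\end{equation}
\emph{there is a Minkowski vacuum with a massive dilaton.} It lies at
$\sin^2\theta_*=-\beta/\lambda$. On that branch the dynamics is exactly that of
the tuned model of~\cite{Karananas}, with $\lambda$ replaced by
$\lambda+\beta$. In particular, to leading order in the number of e-folds $N$,
\begin{equation}
n_s\simeq1-\frac2N\ ,\qquad r\simeq\frac{2}{N^2}\left(6+\frac1\xi\right)\ ,
\qquad \mathcal A_s\simeq\frac{\lambda+\beta}{6\pi^2\xi^2r}\ .
\label{eq:obs}
\end{equation}

This vacuum survives corrections to the action. Higher operators, and loops
computed with a scale-invariant regulator~\cite{ETG,SZq}, change $U$ by some
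function $U_0\,\Delta(x,\theta)$. Choose $\theta_1\in(\theta_*,\pi/2)$, with
$\theta_*>0$, and put $\ell=\frac12\cos\theta_1$. Suppose that $\Delta$ is smooth
and that, for $0\le\theta\le\theta_1$ and $|x-\cos\theta|\le\ell$,
\begin{equation}
|\Delta|<\min\left(-\beta,\ \beta+\lambda\sin^2\theta_1\right)\ ,\quad
|\partial_x\Delta|<2\lambda\ell\ ,\quad|\partial_x^2\Delta|<2\lambda\ .
\label{eq:robust}
\end{equation}
By the last two bounds, the corrected potential is strictly convex in $x$ and
its slope changes sign inside the interval. It thus has a nondegenerate minimum
that depends smoothly on $\theta$. By the first bound, the energy of this
minimum is negative at $\theta=0$ and positive at $\theta=\theta_1$, so it
vanishes in between. The corrections have to be small compared with the
tree-level couplings, but not compared with the observed vacuum energy.

\subsection{Reaching the observed vacuum energy}
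\label{sec:scan}

So far the small number has only been moved from $\beta$ to $\theta-\theta_*$.
We now show that membranes produce it from an ordinary initial flux.

Label the runaway branches by $t=q_2/q_1$, and fix a target branch with vacuum
energy $\rho_*$, for instance zero or the observed value. Consider three species
of membranes, with matrices $A_+$, $A_-$ and $P$. Suppose there are compact
intervals $I\subset J$ with the following properties.
\begin{itemize}
\item[(a)] $A_\pm$ send runaway branches with $t\in J$ to runaway branches with
$t$ in the interior of $J$, and the induced maps $g_\pm$ satisfy
$|g_\pm'|\le\kappa<1$ on $J$.
\item[(b)] The interiors of $g_+(I)$ and $g_-(I)$ together cover $I$.
\item[(c)] $P$ sends a runaway branch with $t=t_*$, in the interior of $I$, to
the target.
\end{itemize}
These conditions survive any small change of the matrices and of the couplings,
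with a slightly different $\kappa$. They define an open set of theories that
does not shrink as the desired accuracy increases.

\emph{From any runaway branch with $t_0\in J$, and for every sufficiently large
$k$, there is a sequence of $k$ nucleations of $A_\pm$ and one of $P$ that ends
on a branch with}
\begin{equation}
|\rho-\rho_*|\le D\,|J|\,\kappa^k\ .
\label{eq:main}
\end{equation}
\emph{All the preceding branches are runaway branches.} Here $|J|$ is the length
of $J$, and $D$ bounds the derivative of the final vacuum energy with respect to
$t$ near $t_*$.

To find the sequence we work backwards, as in the theory of iterated function
systems~\cite{Hutchinson}. Put $s_k=t_*$. If $s_j\in I$, condition (b) provides
a sign $e_j$ and a point $s_{j-1}\in I$ such that $s_j=g_{e_j}(s_{j-1})$. This
defines $e_k,\dots,e_1$ and $s_0$. Now nucleate $A_{e_1},\dots,A_{e_k}$ in this
order, starting from the actual value $t_0$. By (a), the successive values
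$t_j=g_{e_j}(t_{j-1})$ stay in $J$, and
\begin{equation}
|t_j-s_j|\le\kappa\,|t_{j-1}-s_{j-1}|\ .
\end{equation}
Since $|t_0-s_0|\le|J|$, we get $|t_k-t_*|\le|J|\kappa^k$. Applying $P$ and
using (c) gives~\eqref{eq:main}. The proof uses only the smoothness of $\rho$
near the target, so corrections obeying~\eqref{eq:robust} merely change the
sequence of signs and the constant $D$.

A simple example is
\begin{equation}
A_\pm=\begin{pmatrix}1&0\\ \pm1&3/5\end{pmatrix}\ ,\qquad
P=-\begin{pmatrix}1&0\\0&1\end{pmatrix}\ ,\qquad g_\pm(t)=\frac35\,t\pm1\ .
\label{eq:example}
\end{equation}
Take $I=[-2,2]$ and $J=[-3,3]$. Then $g_+(J)=[-0.8,2.8]$ and
$g_+(I)=[-0.2,2.2]$, and the images under $g_-$ are the mirror intervals. So (a)
and (b) hold. Condition (c) holds for the Minkowski branch whenever
$\tan\theta_*<2$, i.e.\ for all $-4\lambda/5<\beta<0$. Enlarging the
off-diagonal entries rescales $I$ and $J$, and covers any other point
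of~\eqref{eq:window}. Since $\rho=U_0[\beta+\lambda t^2/(1+t^2)]$, we may take
$D=\lambda U_0$, and~\eqref{eq:main} holds for all $k$.

For $\xi\gg1$, $\beta=-\lambda/2$ and $N=55$, the measured amplitude
$\mathcal A_s\simeq2.1\times10^{-9}$~\cite{Planck} corresponds to
$\lambda/\xi^2\simeq10^{-9}$, so $D\simeq2.5\times10^{-10}\Mp^4$. With $k=520$,
\begin{equation}
|\rho-\rho_*|\le1.5\times10^{-9}\left(\frac35\right)^{520}\Mp^4
<10^{-124}\Mp^4\ .
\label{eq:number}
\end{equation}
The observed value is about $7\times10^{-121}\Mp^4$.

The logarithmic dependence on the accuracy cannot be improved. Fix the initial
flux and $m$ species of membranes, and let $\mathcal N(k)$ be the number of
branches accessible with at most $k$ nucleations. On each branch that has a
vacuum, $\rho$ equals $U_0\beta$ plus a term independent of $\beta$. One branch
therefore achieves $|\rho-\rho_*|\le\eps\lambda U_0$ for at most a fraction
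$2\eps$ of the interval~\eqref{eq:window}. To succeed on half of the interval,
one needs $\mathcal N(k)\ge1/(4\eps)$. Counting both orientations, we always have
$\mathcal N(k)\le(2m+1)^k$. If the jumps commute, only the net number of each
species matters, and $\mathcal N(k)\le(2k+1)^m$. Hence
\begin{equation}
k\ge\frac{\log(1/4\eps)}{\log(2m+1)}\quad\text{(any jumps)}\ ,\qquad
2k+1\ge\left(\frac1{4\eps}\right)^{1/m}\quad\text{(commuting jumps)}\ .
\label{eq:lower}
\end{equation}

The second bound applies to the additive membranes
of~\cite{BT,BP,HKL,Kaloper}, whatever their charges, with the bare vacuum energy
in the role of $U_0\beta$.\footnote{The counting assumes that the jumps do not
depend on the coupling being compensated. It does not apply to the attractors
of~\cite{DV}, where the charge depends on a scalar expectation value.} The
accuracy in~\eqref{eq:number} corresponds to $\eps=4\times10^{-115}$. Three
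commuting species would need more than $10^{37}$ membranes to attain it, while
the three species in~\eqref{eq:example} need 521.

\subsection{Nucleation and stability}
\label{sec:nucleation}

The preceding results are exact consequences of the action. To discuss the
transitions themselves we rely on the usual semiclassical
description~\cite{CDL,BT}.

In the Einstein frame the tension is $T=\gamma\Mp^3/\xi^{3/2}$, independent of
the dilaton. On a runaway branch $U>U_\infty$, so inflation has no classical
end, and the dilaton drifts towards $x=0$. In that limit both sides of a wall
have the Hubble rate $H^2=U_\infty/3\Mp^2$, and the instanton is the known one
for a wall in de Sitter space~\cite{BT,BGV}. It consists of two spherical caps
of opening angle $\psi$, joined at a radius $a_w$, with
\begin{equation}
\sin\psi=Ha_w\ ,\qquad\cos\psi=\frac{Ta_w}{4\Mp^2}\ .
\end{equation}
The on-shell action is $-U_\infty{\rm Vol}-\frac12T\,{\rm Area}$, and each cap
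has volume $2\pi^2H^{-4}(\frac23-\cos\psi+\frac13\cos^3\psi)$. Subtracting the
action of the four-sphere gives the tunneling exponent
\begin{equation}
S_{\rm tun}=\frac{2\pi^2T}{H^2\sqrt{H^2+T^2/16\Mp^4}}\ .
\end{equation}
It is finite and depends on neither $\theta$ nor $A$. We have not computed the
prefactor or the corrections at small nonzero $x$. To this accuracy, every step
of Sec.~\ref{sec:scan} has a nonzero rate and unlimited time in which to occur.

The last bubble is born with the dilaton on the plateau of~\eqref{eq:plateau}.
If $x$ is its value just after the nucleation of $P$, slow roll lasts for
\begin{equation}
N\simeq\frac{f^2\cos\theta_*}{8\Mp^2\,x}
\end{equation}
e-folds. In our example this exceeds 60 once $x$ is somewhat below $10^{-2}$.
Inflation with the predictions~\eqref{eq:obs} thus takes place \emph{after} the
vacuum energy has been fixed, and matter coupled to the dilaton can be reheated
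as usual. A way around the empty universe of~\cite{BT} by placing inflation last
was proposed in~\cite{BP}. Here it needs no separate inflaton.

The flat branch has anti-de Sitter neighbors, but it need not decay into them.
\emph{If every species has $\gamma^2\ge|\beta|\xi/3$, the Minkowski vacuum admits
no $O(4)$-symmetric bounce}, for any dilaton profile and any number of walls.
This extends the bound of Coleman and De Luccia~\cite{CDL} to the present
system.

To see it, note from~\eqref{eq:U} that $U\ge-u$ on every branch, with
$u=|\beta|U_0$. For the metric $\dd\zeta^2+a(\zeta)^2\dd\Omega_3^2$, and with
$E=\frac12\tau'^2-U$, the Euclidean equations give
\begin{equation}
a'^2=1+\frac{a^2E}{3\Mp^2}\ ,\qquad E'=-3\frac{a'}a\tau'^2\ ,\qquad
\left(\frac{a'}a\right)'=-\frac1{a^2}-\frac{\tau'^2}{2\Mp^2}\ .
\end{equation}
At each wall $a'$ drops by $Ta/2\Mp^2$. So $a'/a$ decreases everywhere, and
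since it is positive in the asymptotically flat region, $a'>0$ throughout. Then
$E$ is nonincreasing between the walls by the second equation, and across them
by the first. At the regular center $E=-U\le u$, and at infinity $E=0$. It
follows that
\begin{equation}
1\le a'\le\sqrt{1+\frac{a^2u}{3\Mp^2}}<1+\frac a\Mp\sqrt{\frac u3}\ .
\end{equation}
The drop at a wall fits into this range only if $T<2\Mp\sqrt{u/3}$, that is,
only if $\gamma^2<|\beta|\xi/3$. If there is no wall, then $U\ge0$ everywhere,
$E$ vanishes identically, and the solution is the vacuum itself.

\subsection{More scalars and generic membranes}
\label{sec:more}

The construction extends to $n$ scalars $\chi_i$, such as the dilaton and the
modulus of the Higgs field. Put $X_i=\chi_i^2$, take the nonminimal coupling
$\frac12\sum_i\xi_iX_iR$ with $\xi_i>0$, and introduce $K=n+1$ three-forms. The
potential is
\begin{equation}
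V=\frac12X\cdot bX+\frac12|q-cX|^2\ ,
\end{equation}
where $b$ is symmetric and $c$ is a $K\times n$ matrix of rank $n$. With
$L=c^Tc$, the analogue of~\eqref{eq:window} is the open condition $-L<b<0$ on
quadratic forms.

\emph{Under this condition, every point $\bar X$ with positive entries is a
Minkowski vacuum of some branch, and all $n$ scalars are massive there.} Indeed,
choose
\begin{equation}
q=cL^{-1}(L+b)\bar X+q_\perp\ ,\qquad c^Tq_\perp=0\ ,\qquad
|q_\perp|^2=-\bar X\cdot(b+bL^{-1}b)\bar X\ .
\end{equation}
The last expression is positive because the eigenvalues of $L^{-1/2}bL^{-1/2}$
lie in $(-1,0)$. This choice gives $c^Tq=(L+b)\bar X$ and
$|q|^2=\bar X\cdot(L+b)\bar X$, and hence
\begin{equation}
V=\frac12(X-\bar X)\cdot(L+b)(X-\bar X)\ ,
\end{equation}
with $L+b$ positive definite. Changing $|q_\perp|^2$ adds a constant to $V$ and
moves $\rho$ at first order. The $n-1$ ratios of expectation values and the
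vacuum energy are therefore all set by the ray of $q$. Fewer three-forms could
not do this, since the rays would have fewer than $n$ parameters. For $n=2$,
three three-forms scan both the weak scale and the cosmological constant. The
use of fluxes to scan the Higgs mass goes back to~\cite{DV}; see
also~\cite{GKR}.

The logarithmic law holds in this setting too, and it does not depend on the
special matrices~\eqref{eq:example}. \emph{If finitely many membrane matrices
generate a dense subgroup $\Gamma$ of $SL(K,\mathbb R)$, then any ray can be
brought within $\eps$ of any other by $\mathcal O(\log1/\eps)$ nucleations,
uniformly in the two rays.} Two generic species are enough. Breuillard and
Gelander proved that a connected semisimple Lie group has a neighborhood of the
identity in which every pair of elements, outside a proper analytic subvariety,
generates a dense subgroup~\cite{BG}.

We use the expansion argument familiar from Kleinian groups~\cite{Sullivan}. For
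each $v\in S^{K-1}$, consider the $g\in SL(K,\mathbb R)$ whose derivative on the
sphere has norm less than $1/2$ at $g^{-1}v$. This set is open, and it contains
a strong stretch along $v$, so it meets $\Gamma$. By compactness of the sphere,
there are a finite set $\Sigma\subset\Gamma$ and a radius $\delta>0$ such that,
for every $v$, some $g\in\Sigma$ has derivative of norm at most $1/2$ on the
whole ball $\mathcal B(g^{-1}v,\delta)$. Consequently
\begin{equation}
g\,\mathcal B(g^{-1}v,2\eps)\subset\mathcal B(v,\eps)
\qquad\text{for }2\eps\le\delta\ .
\end{equation}
Iterating at most $\log_2(\delta/\eps)$ times, we find a ball of radius larger
than $\delta/2$ that is mapped into $\mathcal B(v,\eps)$ by a product of that
many elements of $\Sigma$. By density and compactness again, there is a second
finite subset of $\Gamma$ that brings any ray within $\delta/2$ of any other.
The elements of both finite sets are words of bounded length in the generators
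and their inverses, which proves the claim.

Unlike the result of Sec.~\ref{sec:scan}, this one does not control the
intermediate branches. Some of them may have negative vacuum energy, and those
must be left before the scalars settle.

\subsection{Comparison with unimodular gravity}

Reference~\cite{Karananas} contrasts the three-form plateau with the runaway
potential of scale-invariant unimodular gravity~\cite{SZu}. With two three-forms
these are branches of one theory. At $\theta=0$ we recover the model
of~\cite{Karananas}. At $\theta=\pm\pi/2$ we have
$V=\frac14(\lambda+\beta)\chi^4+\frac12Q^2$, which is the unimodular potential
with integration constant $\Lambda_0=Q^2/2$. The Minkowski branch lies between
the two.

The comparison also explains the restriction to $\beta<0$. Replace the second
three-form by that of Henneaux and Teitelboim~\cite{HT}, so that $q_2^2/2$
becomes a constant $\Lambda_0$ of either sign. For $q_1>0$, the choice
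\begin{equation}
\Lambda_0=-\frac{\beta\,q_1^2}{2(\lambda+\beta)}
\end{equation}
makes $V$ a perfect square. A flat vacuum with a massive dilaton then exists for
every $\beta>-\lambda$, which is the full range in which the flat-space
mechanism of~\cite{Karananas} operates. Our results on membranes were derived
for~\eqref{eq:window}, where both fluxes have the same weight and $U$ has a
lower bound common to all branches.

\section{Conclusions}
\label{sec:conclusions}

With gravity, a single three-form can lift the dilaton flat direction, but it
cannot also provide a flat vacuum unless a coupling is tuned. Two three-forms do
both for an open set of couplings, with the same inflationary predictions. With
$n+1$ of them, the mass hierarchies among $n$ scalars are set by the fluxes as
well.

Scale symmetry also determines how the fluxes can change. Membranes must act
multiplicatively, and their failure to commute reduces the number of transitions
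from a power of the inverse accuracy to its logarithm. For an open set of
membrane parameters, the transitions take place during eternal inflation and are
followed by ordinary slow roll. No dimensionful parameter appears anywhere in
the action.

As in other flux landscapes, we have shown that the observed vacuum energy is
attainable, not that it is probable. Selecting it requires an anthropic argument
or a measure, and we supply neither. The small ratio $\lambda/\xi^2$ that fixes
the scalar amplitude remains an input. Finally, we have treated the membranes as
elementary thin walls, and their microscopic origin is an open question.

\end{document}
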